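# Strategyproof facility location in Euclidean space: classification and optimality without anonymity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify all continuous anonymous strategyproof mechanisms in $\mathbb R^d$. With at least three agents they are exactly the coordinatewise medians with phantom points, which extends the planar theorem of Kim and Roush to every dimension. Without anonymity, a unanimous strategyproof mechanism is coordinatewise unless two agents can move the outcome over an entire plane. We deduce that, in high dimension, the coordinatewise median is optimal among *all* deterministic strategyproof mechanisms for $n\ge3$ agents if and only if $n$ is odd.

## 1. Introduction

Let $E=\mathbb R^d$. A *mechanism* is a map $f:E^n\to E$. It is *strategyproof* (SP) if $|x_i-f(x)|\le|x_i-f(x_i',x_{-i})|$ for all $i,x,x_i'$. It is *anonymous* if it is symmetric in its arguments, and *unanimous* if $f(a,\dots,a)=a$. The *menu* of a coalition is the set of outcomes it can produce when the other reports are fixed.

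The approximation ratio $\mathrm{AR}(f)$ is the least $r$ such that $\sum_i|x_i-f(x)|\le r\sum_i|x_i-z|$ for all $x,z$. Let $a_{n,d}$ be its infimum over all SP mechanisms. Let $R_{n,d}$ be the ratio of the coordinatewise (lower) median, and put $C_d=\sup_nR_{n,d}$.

### Previous results

- Kim and Roush [KR] showed that continuous anonymous SP mechanisms in the plane are coordinatewise medians with phantom points; see also [PSS]. The higher-dimensional characterization is listed as open in [Ha].
- Goel and Hann-Caruthers [GH] proved that the median is optimal among anonymous SP mechanisms in the plane, for odd $n$. Lin [L] removed anonymity in the plane: $a_{n,2}=R_{n,2}$ for $n\ge3$.
- Gravin and Jia [GJ] proved $\sup_dC_d=\rho:=\sqrt{6\sqrt3-8}<1.55$.
- Jia [J] proved that the median is optimal among anonymous SP mechanisms for all $n\ge3$ and all $d$. His rigidity theorem classifies the anonymous SP mechanisms that are also unanimous and translation-equivariant and have bounded one-agent menus. Without anonymity, he proved $a_{4,d}\le\sqrt2<R_{4,d}$ for $d\ge3$. He also proved $a_{n,d}\to C_d$ for fixed $d$, with no rate.

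Jia asks for a characterization without translation equivariance or bounded menus, and for the fixed-population optimum without anonymity in higher dimensions.

### New results

**Theorem 1.** Let $f:E^n\to E$ be continuous and SP.

**(a)** If $f$ is anonymous and $n\ge3$, then in some orthonormal basis
$$f_k(x)=\operatorname{med}(x_{1k},\dots,x_{nk},\alpha_{k0},\dots,\alpha_{kn})\qquad(1\le k\le d),$$
with constants $\alpha_{kl}\in[-\infty,\infty]$.

**(b)** If $f$ is anonymous and $n=2$, then $f$ is the orthogonal direct sum of a rule of the form (a) and a rule $(a,b)\mapsto b+P_{K_0}(a-b)$ on a subspace $E_0$. Here $P_{K_0}$ is the projection onto a self-dual cone of $E_0$.

**(c)** If $n\ge2$, $f$ is unanimous, and no menu of two agents contains a two-dimensional affine plane, then in some orthonormal basis each $f_k$ depends only on $x_{1k},\dots,x_{nk}$.

Conversely, finite-valued rules of the forms (a) and (b) are anonymous and SP, since each report is projected onto a box, or onto the product of a box and a translated cone. Part (a) removes three hypotheses from Jia's rigidity theorem.

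For odd $n=2m-1$, define
$$\tau_n=\max_{m<u\le n}\frac{n-u+\sqrt{u(u-m)}}{\sqrt{um}}\qquad(u\text{ an integer}).$$

**Theorem 2.**

**(a)** For $d\ge3$, $a_{3,d}=R_{3,d}=\sqrt{3/2}$ and $a_{4,d}=\sqrt2$.

**(b)** For $n\ge5$ and every $d$, the optimum $a_{n,d}$ is attained by one of the finitely many self-dual committee rules (defined in Section 6).

**(c)** For odd $n\ge3$ and $d\ge300n$, $a_{n,d}=R_{n,d}=\sqrt{1+\tau_n^2}$.

**(d)** For odd $3\le n\le21$, $a_{n,d}=R_{n,d}$ in every dimension.

**(e)** For even $n\ge4$ and $d\ge n$, $a_{n,d}<R_{n,d}$.

**(f)** For $n\ge5$ and every $d$, $\;0\le C_d-a_{n,d}\le4\sqrt{3/n}\,\bigl(1+\tfrac12\log(n/3)\bigr)$.

We do not decide whether the median is optimal for odd $n\ge23$ and $3\le d<300n$. Nor do we identify the best committee rule for even $n\ge6$.

## 2. Tools

Write $P_M$ for the projection onto a nonempty closed convex set $M$, and $c_I$ for the projection of $\mathbb R$ onto an interval $I$. A *box* is a product of nonempty closed intervals in some orthonormal basis.

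Let $K$ be a closed convex cone with polar $K^\circ$. Then $y=P_Kz$ if and only if $y\in K$, $z-y\in K^\circ$ and $y\perp z-y$. The function $\varphi_K(z)=|P_Kz|^2=z\cdot P_Kz$ is $C^1$ with gradient $2P_K$.

We use four facts from [J] (Theorem 7.1, Section 2 and Appendix B). We do not use its rigidity theorem.

**(F1)** A unanimous SP mechanism is continuous.

The remaining facts concern a continuous SP mechanism $f$.

**(F2)** Every menu is closed and convex. If all members of a coalition report $a$, the outcome is the projection of $a$ onto their menu. Hence $f$ is 1-Lipschitz in each report. If $f(x)=y$, replacing $x_i$ by $y+t(x_i-y)$ with $t\ge0$ preserves the outcome.

**(F3)** Almost everywhere, the blocks $A_i=D_if$ are symmetric and positive semidefinite, and $\sum_iA_i\preceq I$.

**(F4)** Let $n=2$ and let $C$ be the range. Then $A_1(a,b)\preceq DP_C(a)$ a.e. For each $\lambda>0$, also $A_1(a,b)=A_1(a,a+\lambda(b-a))$ a.e.

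By (F2), the menus $M(w)$ of a fixed coalition at outside reports $w$ satisfy
$$\sup_a|P_{M(w)}a-P_{M(w')}a|\le\sum_j|w_j-w_j'|.\tag{1}$$
They are therefore at finite Hausdorff distance from each other and have the same lineality space.

Let $\mathcal R$ be the vector space spanned by the affine maps and the maps $a\mapsto|e\cdot a-t|\,v$, where $e,v$ are vectors and $t\in\mathbb R$.

**Lemma 3.** If $P_M\in\mathcal R$, then $M$ is a box.

*Proof.* Write $P_M=\text{affine}+\sum_k|e_k\cdot a-t_k|\,v_k$, with distinct hyperplanes, $|e_k|=1$ and $v_k\ne0$. On each chamber of the arrangement, $Q=DP_M$ is symmetric and $Q(a-P_Ma)=0$. Differentiating gives $Q^2=Q$.

Across the $k$th hyperplane, $Q$ changes by a nonzero multiple of $e_ke_k^T$. The multiple is $\pm1$, since a difference of orthogonal projections has integer trace and norm at most one. It follows that $e_k$ is an eigenvector of $Q$ on both sides.

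Take a generic point of the intersection of two nonparallel hyperplanes. Suppose $r$ hyperplanes pass through it. Their normals lie in a plane $\Pi$, and they bound $2r$ sectors. In each sector the two bounding normals are eigenvectors, so $\Pi$ is invariant. The rank of $Q|_\Pi$ alternates in parity from sector to sector. Thus every second sector has rank one, and hence is a right angle.

This forces $r\le3$. If $r=3$, opposite sectors have opposite parity and equal angles, so all six angles would be right. Hence $r=2$, and the two normals are orthogonal.

So the $e_k$ are pairwise parallel or orthogonal. Each is an eigenvector of one $Q$, and therefore of all. The matrices $Q$ agree on the orthogonal complement of the $e_k$. They are thus diagonal in one orthonormal basis, so $P_M$ acts coordinatewise and its range is a box. ∎

## 3. Two-agent mechanisms

In this section $h:E^2\to E$ is continuous and SP. Let $C$ be its range, $\pi=P_C$, and $M(b)=h(E,b)$.

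By (F4) and continuity, $\pi-h(\cdot,b)$ is a monotone map for every $b$. Projections are firmly nonexpansive, so
$$|h(a,b)-h(a',b)|^2\le(a-a')\cdot(h(a,b)-h(a',b))\le(a-a')\cdot(\pi a-\pi a').$$
Taking $a'=\pi a$, and arguing likewise for the second agent, gives
$$h(a,b)=h(\pi a,\pi b).\tag{2}$$

Place the origin in $C$ and work inside $V=\operatorname{span}C$. The case $V=\{0\}$ is trivial. Interiors, boundaries and polars are taken in $V$. Let $\Omega=\operatorname{int}C$.

### 3.1 Tangent cones

For $p\in\Omega$, let $K(p)$ be the tangent cone of $M(p)$ at $p$. The sets $(M(p)-p)/\varepsilon$ increase to a dense subset of $K(p)$, so
$$P_{K(p)}z=\lim_{\varepsilon\downarrow0}\frac{h(p+\varepsilon z,p)-p}{\varepsilon}.\tag{3}$$

By (F3), the map $p\mapsto p-h(p+z,p)$ is the gradient of a convex function for almost every $z$. By continuity it is cyclically monotone for every $z$. By (3), so is $p\mapsto-P_{K(p)}z$. Rockafellar's theorem [R, Theorem 24.8] gives a convex $|z|$-Lipschitz function $H_z$ on $V$, with $H_z(0)=0$, such that $-P_{K(p)}z\in\partial H_z(p)$ for all $p\in\Omega$. In particular,
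$$(P_{K(p)}z-P_{K(q)}z)\cdot(p-q)\le0.\tag{4}$$

The key point is that these cones cannot vary continuously. Put $D(K,K')=\max_{|z|=1}|\varphi_K(z)-\varphi_{K'}(z)|$.

**Lemma 4.** Suppose the open balls of radius $r$ about $p$ and $p'$ lie in $\Omega$, and $|p-p'|\le r/2$. Then $K(p)=K(p')$ or $D(K(p),K(p'))\ge1/2$.

*Proof.* Suppose the distance is $\delta>0$. By symmetry, assume that $\delta$ is the maximum of $\varphi_{K(p')}-\varphi_{K(p)}$ on the unit sphere, attained at $z$. Put $y=P_{K(p)}z$, $y'=P_{K(p')}z$ and $v=z-y$. The Lagrange condition gives $y'-y=\delta z$. Hence $\delta=|y'|^2-|y|^2=2\delta|y|^2+\delta^2$, that is, $\delta=1-2|y|^2$.

It suffices to show $|y|\le1/2$, and we may assume $y\ne0$. Take $s,t>0$ with $q=p-sy+tv\in\Omega$, and put $z'=sy+tv$. Then $P_{K(p)}z'=sy$. Let $y''=P_{K(q)}z'$. Both $sy$ and $y''$ satisfy $|x|^2=x\cdot z'$, so by (4),
$$|sy-y''|^2=(sy-y'')\cdot(2sy-z')=(sy-y'')\cdot(p-q)\le0.$$
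Thus $y\in K(q)$ and $v\in K(q)^\circ$, which gives $P_{K(q)}z=y$. Now (4) at $q,p'$ reads $s|y|^2\le z\cdot(p-p')+t|v|^2$. Letting $t\downarrow0$ and then $s|y|\uparrow r$ gives $r|y|\le|p-p'|\le r/2$. ∎

The functions $\varphi_K$ on the unit sphere form a totally bounded family. So $K(p)$ takes only finitely many values near each point of $\Omega$.

Let $(z_k)$ be dense in the unit sphere and put $H=\sum_k2^{-k}H_{z_k}$. Locally in $\Omega$, $H$ has a subgradient from a fixed finite set at every point, so it is a maximum of finitely many affine functions. Its domains of linearity form a locally finite face-to-face subdivision of $\Omega$ into convex sets.

Call the interiors of the full-dimensional domains *cells*, and their common facets in $\Omega$ *walls*. On a cell, each convex summand $H_{z_k}$ is affine, so $K(p)$ is constant. We call this the cell's *cone*. A generic segment in $\Omega$ passes from cell to cell through finitely many walls.

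A unit vector $e$ *splits* a cone $K$ if $e\cdot P_Kz$ depends only on $e\cdot z$. Since $P_K$ is a gradient, this is equivalent to $K=(K\cap\mathbb Re)\oplus(K\cap e^\perp)$. Call $e$ a *ray factor* of $K$ if $e\cdot P_Kz=(e\cdot z)_+$. Then:
$$\text{if $e$ is a ray factor of $K$ and $\nu$ splits $K$, then $\nu=\pm e$ or $\nu\perp e$.}\tag{5}$$
Indeed, $\nu\cdot P_K$ is linear on each side of $\nu^\perp$, while its derivative in direction $e$ jumps by $\nu\cdot e$ across $e^\perp$.

**Lemma 5.** Let a wall have unit normal $e$, pointing from a cell with cone $K$ to a cell with cone $K'$.

1. $P_Kz-P_{K'}z=g(e\cdot z)\,e$, where $g\ge0$ is positively homogeneous and not identically zero.
2. For some sign $\sigma$, the vector $\sigma e$ lies in one of the two cones and in the polar of the other.
3. $P_K$ and $P_{K'}$ agree on $e^\perp$ and map it into itself.
4. If $g(1)>0$ and $g(-1)>0$, then $e$ splits both cones.

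*Proof.* Across the wall, $\nabla H_z$ jumps by a nonnegative multiple of $e$. So $\nabla(\varphi_K-\varphi_{K'})$ is everywhere parallel to $e$, and $\varphi_K-\varphi_{K'}$ depends only on $e\cdot z$. As $K\ne K'$, this proves 1.

Suppose $g(\sigma)>0$. Subtracting the identities $|Pz|^2=z\cdot Pz$ for the two cones gives $e\cdot P_Kz+e\cdot P_{K'}z=e\cdot z$ when $\sigma e\cdot z>0$. Hence, on the closure of this half-space,
$$e\cdot P_Kz=\lambda\,e\cdot z,\qquad e\cdot P_{K'}z=(1-\lambda)\,e\cdot z$$
for a constant $\lambda$. This proves 3 and 4.

On the same half-space, $\varphi_K(z)=\lambda(e\cdot z)^2+\varphi_K(z-(e\cdot z)e)$. Its gradient at $\sigma e$ gives $P_K(\sigma e)=\lambda\sigma e$, and its value gives $\lambda^2=\lambda$. Likewise $P_{K'}(\sigma e)=(1-\lambda)\sigma e$. This proves 2. ∎

**Lemma 6.** For generic $a,b\in\Omega$,
$$h(a,b)=b+\int_0^1P_{K(b+t(a-b))}(a-b)\,dt.\tag{6}$$
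If $a,b$ lie in one cell with cone $K$, then $h(a,b)=b+P_K(a-b)$.

*Proof.* The $z$-derivative of the quotient in (3) is $A_1(p+\varepsilon z,p)$. By (F4) it equals $A_1(p+\varepsilon z,p+\varepsilon z-z)$ a.e., which tends to $A_1(p,p-z)$ in $L^1_{\rm loc}$. Comparing distributional limits gives $A_1(p,p-z)=DP_{K(p)}(z)$ a.e.

So for every $b$, the difference $h(a,b)-P_K(a-b)$ is constant as $a$ ranges over a cell with cone $K$. Follow the segment from $b$ to $a$, starting from $h(b,b)=b$. ∎

**Lemma 7.** At almost every $q\in\partial C$ (for surface measure), the outer unit normal $\nu$ is unique and splits the cone of some cell whose closure contains $q$.

*Proof.* By Rademacher's theorem we may assume that $\partial C$ and $H|_{\partial C}$ are differentiable at $q$. The sublinear function $H'(q;\cdot)$ is then linear on $\nu^\perp$, and hence on the half-space $U=\{v:\nu\cdot v<0\}$. So is each convex summand $H'_{z_k}(q;\cdot)$.

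By convergence of subgradients [R, Theorem 24.5], $P_{K(q+\varepsilon v)}z_k$ has a limit as $\varepsilon\downarrow0$ that is independent of $v\in U$. The convergence is uniform on compact subsets of $U$. Let $Q\subset U$ be compact and convex, with $-\nu$ in its interior. For small $\varepsilon$, the cones on $q+\varepsilon Q$ are at mutual distance less than $1/2$, so they coincide by Lemma 4. These sets overlap as $\varepsilon$ and $Q$ vary. Hence one cell, with cone $K$, contains $q+\varepsilon v$ for every $v\in U$ and all sufficiently small $\varepsilon$.

By Lemma 6 and (2), the rescaled mechanisms $(h(q+\varepsilon a,q+\varepsilon b)-q)/\varepsilon$ converge to
$$h_0(a,b)=\bar b+P_K(\bar a-\bar b),$$
where the bar denotes projection onto $\overline U$. The limit is continuous and SP.

Fix $b\in U$. For $a\in\nu^\perp$ and all $t\ge0$ we have $h_0(a+t\nu,b)=h_0(a,b)$. So this point maximizes $y\mapsto\nu\cdot y$ over the first agent's menu. Therefore $\nu\cdot P_K(a-b)$ is independent of $a\in\nu^\perp$. In other words, $\nu\cdot P_Kz$ depends only on $\nu\cdot z$ when $\nu\cdot z>0$. Exchanging the agents covers $\nu\cdot z<0$. ∎

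We will use the following consequence of the Gauss–Green formula. If $v\cdot\nu=0$ at almost every boundary point in an open set, then $\partial_v\mathbf 1_C=0$ in that set.

### 3.2 Global structure

**Lemma 8.** Suppose the normal of every wall splits both adjacent cones. Let $\mathcal E$ be the set of all ray factors of cones of cells, and put $l_e=\inf_{p\in C}e\cdot p$. Then distinct members of $\mathcal E$ are orthogonal or opposite. There are numbers $s_e\in(l_e,\infty]$, for $e\in\mathcal E$, and a cone $K_0\perp\mathcal E$ with the following properties.

1. For $p$ in a cell, $K(p)$ is the direct sum of $K_0$ and one factor on each line $\mathbb Re$, $e\in\mathcal E$. This factor is $\mathbb R_+e$ exactly when $e\cdot p<s_e$. Wherever it is not a half-line, it is one fixed subspace.
2. $\min(e\cdot\pi a,s_e)=c_{[l_e,s_e]}(e\cdot a)$ for all $a\in E$.

*Proof.* Consider a wall with normal $e'$ pointing from $K$ to $K'$. The two cones differ only in their factor on $\mathbb Re'$. Since $g\ge0$ in Lemma 5, at least one of these two factors is a half-line, and $e'$ is not a ray factor of $K'$. By (5), ray factors other than $\pm e'$ are common to both cones.

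Thus a ray factor $e$ persists along any generic segment on which $e\cdot p$ decreases. So there is a threshold $s_e$ such that, for $p$ in a cell, $e$ is a ray factor of $K(p)$ exactly when $e\cdot p<s_e$. Every wall lies in a hyperplane $e\cdot p=s_e$ with $e\in\mathcal E$.

By Lemma 7 and (5), almost every normal of $C$ in the slab $l_e<e\cdot p<s_e$ is orthogonal to $e$. So $C$ meets the slab in a right prism $B\times(l_e,s_e)$. By convexity, $C\subset B\times\mathbb R$. Hence the orthogonal projection onto each hyperplane $e\cdot p=t$, with $l_e<t<s_e$, maps $C$ into itself.

It follows that $e\cdot a=t$ implies $e\cdot\pi a=t$, since otherwise projecting $\pi a$ onto that hyperplane would give a point of $C$ closer to $a$. As $e\cdot\pi a$ is nondecreasing in direction $e$, this proves 2.

Let $e,e'\in\mathcal E$ be nonparallel, and choose such a hyperplane for each. Alternating projections, started in $C$, converge to a point of $C$ on both hyperplanes. A nearby cell has both $e$ and $e'$ as ray factors, so $e\perp e'$ by (5).

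Finally, crossing a wall changes only the factor on one of these mutually orthogonal lines. So each $e\in\mathcal E$ splits the cone of every cell, and 1 follows. ∎

**Proposition 9.** If $h$ is anonymous, it has the form stated in Theorem 1(b). Moreover, $E_0$ lies in the lineality space of $C$, and each $M(b)$ is the product of a translate of $K_0$ and a box containing no line.

*Proof.* By Lemma 6 and symmetry, the cone of each cell satisfies $P_Kz-P_K(-z)=z$. Thus $K^\circ=-K$, that is, $K$ is self-dual. The same identity makes $g$ even in Lemma 5, so Lemma 8 applies.

Factors of a self-dual cone are self-dual. So all one-dimensional factors are half-lines, and $K_0$ is self-dual in $E_0=V\cap\mathcal E^\perp$. By Lemma 7, almost every normal of $C$ lies in $\pm\mathcal E$. The set $C$ is the intersection of its supporting half-spaces at any dense set of boundary points. Hence it is the product of $E_0$ and an interval $I_e$ on each line $\mathbb Re$.

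By (6) and (2), $h$ equals $b+P_{K_0}(a-b)$ on $E_0$. Its $e$-coordinate is
$$\operatorname{med}\bigl(c_{I_e}(e\cdot a),\,c_{I_e}(e\cdot b),\,s_e\bigr),$$
which is the median of $e\cdot a$, $e\cdot b$, $s_e$ and the endpoints of $I_e$. The coordinates orthogonal to $V$ are constant. ∎

**Proposition 10.** Suppose that $C$ contains no plane, or that $P_K\in\mathcal R$ for the cone $K$ of some cell. Then there is a linear map $T$ such that $h(\cdot,b)-T\pi\in\mathcal R$ for every $b\in E$.

*Proof.* We first reduce the first case to the second. Let $\mathcal Q$ be the span of the functions $(e\cdot z)_+^2$ on $V$. It is closed under composition with linear maps. By Lemma 5, the functions $\varphi_K$ of all cells are congruent modulo $\mathcal Q$. Fix one of them, $\varphi$.

For a normal $\nu$ as in Lemma 7, $\varphi$ is congruent to a function that is constant in direction $\nu$. Therefore $\varphi\equiv\varphi\circ S$ for every linear map $S$ such that $S-I$ has range in $\mathbb R\nu$.

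Let $L$ be the lineality space of $C$. By Gauss–Green, these normals span $L^\perp$. Choose a basis $\nu_i$ among them, with dual basis $\nu_i^*$ in $L^\perp$. The maps $z\mapsto z-(\nu_i^*\cdot z)\nu_i$ have product $P_L$, so $\varphi\equiv\varphi\circ P_L$. If $\dim L\le1$, then $\varphi\circ P_L\in\mathcal Q$ by homogeneity. Hence $P_K=\nabla\varphi/2\in\mathcal R$.

In either case, Lemmas 5 and 3 now show that the cone of every cell is a box. Thus $P_Kz$ is a linear map plus $\sum(e\cdot z)_+e$, summed over the ray factors of $K$. At a wall with normal $e$, the difference $P_K-P_{K'}$ is nondifferentiable along all of $e^\perp$. So $e$ or $-e$ is a ray factor of one of the two cones, and $e$ splits both.

Lemma 8 therefore gives
$$P_{K(p)}z=Tz+\sum_{e\in\mathcal E}\mathbf 1[e\cdot p<s_e]\,g_e(e\cdot z)\,e,$$
with $T$ linear and each $g_e$ positively homogeneous. Integrate this in (6), extend by continuity, and apply (2) and Lemma 8(2). The result is
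$$h(a,b)=\pi b+T(\pi a-\pi b)+\sum_{e\in\mathcal E}g_e\bigl(c_{[l_e,s_e]}(e\cdot a)-c_{[l_e,s_e]}(e\cdot b)\bigr)\,e.$$
The finite sum belongs to $\mathcal R$ as a function of $a$. ∎

## 4. Proof of Theorem 1

**Proposition 11.** Let $f$ be continuous and SP. If every one-agent menu is a box containing no plane, then $f$ is coordinatewise in some orthonormal basis.

*Proof.* An *edge direction* of a box is a unit vector along an axis whose factor has positive length.

*Step 1: edge directions are stable.* Let $M$ be a box containing no plane, $e$ a unit vector, and $I$ a closed interval of positive length. Suppose
$$\sup_a|e\cdot P_Ma-c_I(e\cdot a)|<\tfrac14\min(1,|I|).$$
We claim that $e$ is an edge direction of $M$. In a frame of $M$, write $e=(\theta_k)$, so that $e\cdot P_Ma=\sum_k\theta_kc_{I_k}(a_k)$.

If $I=\mathbb R$, then $I_k=\mathbb R$ whenever $\theta_k\ne0$, so only one $\theta_k$ is nonzero. Suppose $I\ne\mathbb R$ and two $\theta_k$ are nonzero. Then $c_I(e\cdot a)$ has a mixed second difference of size $\min(1,|I|)$ in those two coordinates. All such differences of $e\cdot P_Ma$ vanish, which contradicts the bound. So in both cases $e$ lies on an axis, and the bound excludes a factor of length zero.

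Fix an agent $i$. Let $O$ be the set of $x_{-i}$ at which $e$ is an edge direction of her menu, and let $I(x_{-i})$ be the corresponding factor. By (1) and the claim, $O$ is open. Moreover, for each interval $I$, the set $\{x_{-i}\in O:I(x_{-i})=I\}$ is closed in $E^{n-1}$.

*Step 2: $O$ and $I(x_{-i})$ depend only on the numbers $e\cdot x_j$.* Let $j\ne i$ and $v\perp e$. Symmetry of $A_j$ gives
$$(v\cdot\nabla_j)(e\cdot f)=(e\cdot\nabla_j)(v\cdot f)\quad\text{a.e.}$$
For $x_{-i}\in O$, the right side is independent of $e\cdot x_i$. The left side vanishes on the open set where $e\cdot x_i\in\operatorname{int}I(x_{-i})$, because there $e\cdot f=e\cdot x_i$. So both sides vanish a.e. where $x_{-i}\in O$.

Thus $I(x_{-i})$ is locally constant along each affine subspace on which all $e\cdot x_j$ are fixed. By Step 1 and connectedness, any such subspace that meets $O$ lies in $O$, and $I(x_{-i})$ is constant on it.

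*Step 3: all edge directions are parallel or orthogonal.* Let $e$ and $e'$ be nonparallel edge directions of menus of agents $i$ and $j$. The numbers $e\cdot x_l$ and $e'\cdot x_l$ can be prescribed independently. By Step 2, there is a nonempty open set of profiles where both directions occur, with $e\cdot x_i$ and $e'\cdot x_j$ interior to the respective factors.

If $i=j$, they are axes of one box. If $i\ne j$, then $A_ie=e$ and $A_je'=e'$ a.e. on that set. By (F3), $A_je=0$, so $e\cdot e'=e\cdot A_je'=0$.

All menus are therefore boxes in one orthonormal basis. Changing the $k$th coordinate of a report then changes only the $k$th coordinate of the outcome. ∎

**Proof of Theorem 1.** Part (b) is Proposition 9.

(a) Apply Proposition 9 to $f(\cdot,\cdot,w)$. By anonymity and (1), all two-agent menus have the same lineality space $L$, and $E_0\subset L$.

By (F2) for the coalition $\{2,3\}$, the $L$-component of $f(a,b,b,w')$ equals that of $b$, whatever $a$ is. By (1), every menu of agent 1 therefore has bounded projection onto $L$. So $K_0=\{0\}$, and self-duality gives $E_0=\{0\}$. All one-agent menus are thus boxes without lines, and Proposition 11 applies.

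In each coordinate, every report is projected onto an interval. So each coordinate rule is strategyproof for all single-peaked preferences. By Moulin's theorem [M], such a rule has the form
$$s\mapsto\max_{S\subseteq[n]}\min\bigl(\alpha_S,\min_{i\in S}s_i\bigr),\qquad\alpha_S\in[-\infty,\infty],\tag{7}$$
and if it is anonymous, it is a median with $n+1$ phantom points.

(c) Let $M(w)$ be the menu of agent 1. Changing the other reports one at a time, Proposition 10 gives
$$P_{M(w)}-P_{M(w')}\in\mathcal R\quad\text{for all }w,w'.\tag{8}$$
Consider $h(a,b)=f(a,b,\dots,b)$. It is SP by (F2), and its range is $E$. Choose a point $p$ in a cell of $h$ at which $P_{M(0,\dots,0)}$ is differentiable.

By (3), $P_{K(p)}$ is the directional derivative of $P_{M(p,\dots,p)}$ at $p$. By (8), it lies in $\mathcal R$. Proposition 10, with $\pi$ the identity, gives $h(\cdot,b)\in\mathcal R$. By (8) and Lemma 3, every $M(w)$ is a box. It contains no plane, because it lies in a two-agent menu. The same holds for every agent, so Proposition 11 applies. ∎

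**Remark.** Bounded one-agent menus would not suffice in (c). In the plane, fix two orthonormal frames with different axes. Given three reports, take their coordinatewise median in the first frame if they are positively oriented, and in the second frame otherwise.

Two fixed reports are opposite corners of a rectangle in each frame. The third agent's menu consists of one half of each rectangle. It is a convex quadrilateral inscribed in the circle having the common diagonal as a diameter. Projection onto any of these three polygons preserves the side of that diagonal, so the third report is projected onto the quadrilateral. The rule is therefore SP and translation-equivariant, but it is not coordinatewise.

## 5. Three and four agents

An SP mechanism with finite ratio is unanimous, and hence continuous by (F1). We also have:
$$\text{if }\mathrm{AR}(f)<\tfrac{n-s}{s},\text{ the menu of any $s$ agents is $\{b\}$ when all others report $b$.}\tag{9}$$
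Indeed, if $y$ is in that menu, the outcome is $y$ when the $s$ agents report $y$. Its cost is $(n-s)|y-b|$, while $b$ has cost $s|y-b|$.

**Lemma 12.** Let $d\ge3$. Let $f:E^3\to E$ be SP and return $b$ whenever two reports equal $b$. Then there is a profile $x$ at which the three vectors $x_i-f(x)$ are orthonormal.

*Proof.* By (F1), $f$ is continuous. Apply Section 3 to $h(a,b)=f(a,b,0)$, whose range is $E$. Either agent can obtain $0$ by reporting $0$.

Let $p$ lie in a cell with cone $K$. Since $0\in M(p)$, we have $-p\in K$. For small $\xi\in K$ we have $h(p+\xi,p)=p+\xi$, and the second agent's projection inequality gives $\xi\cdot(p+\xi)\le0$. Hence $p\in K^\circ$. So the closed cell lies in $(-K)\cap K^\circ$, which contains no line.

By Lemma 5(2), a suitably signed wall normal $e$ lies in one adjacent cone and in the polar of the other. Every point $y$ of the wall then satisfies $e\cdot y\le0\le e\cdot y$. So all walls lie in hyperplanes through $0$, and the closed cells are pointed polyhedral cones.

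Take $y\ne0$ on an extreme ray of a closed cell with cone $K$. Since $d\ge3$, it lies on two walls of this cell with nonparallel normals $e,e'$. Both normals are orthogonal to $y$. Choose their signs as in Lemma 5(2), so that $e'\in K\cup K^\circ$.

Put $v=e'-(e\cdot e')e\ne0$. By Lemma 5(3), $P_Kv\in e^\perp$, so
$$e'\cdot P_Kv=|P_Kv|^2,\qquad e'\cdot(v-P_Kv)=|v-P_Kv|^2.$$
It follows that $v\in K\cup K^\circ$. By Lemma 5(3), $v$ lies in both cones adjacent to the first wall, or in both polars. So for one of these two cells, we can write $\{e,v\}=\{\xi,\eta\}$ with $\xi$ in its cone and $\eta$ in the polar.

For $p$ in that cell and small $\varepsilon$, Lemma 6 gives $f(p+\varepsilon\eta,p-\varepsilon\xi,0)=p$. By (F2), this also holds with $\varepsilon=1$. Let $p\to y$. The residual vectors $\eta,-\xi,-y$ are nonzero and mutually orthogonal, and (F2) lets us rescale them to unit length. ∎

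**Proof of Theorem 2(a).** Let $n=3$ and $\mathrm{AR}(f)<2$. By (9), Lemma 12 applies. At the resulting profile the mechanism has cost $3$, while the centroid has cost $3\sqrt{2/3}$. So $a_{3,d}\ge\sqrt{3/2}$. The matching bound $R_{3,d}^2\le1+\tau_3^2=3/2$ follows from Lemmas 13 and 14 below.

Let $n=4$. Jia [J, Appendix D] shows that the coordinatewise median with one report counted twice has ratio $\sqrt2$. Suppose $\mathrm{AR}(f)<\sqrt2$. We group the agents as Lin [L] does in the plane, and put $h(a,b)=f(a,a,b,b)$.

Suppose a cell of $h$ has cone $K\ne\{0\},E$. As $E\setminus\{0\}$ is connected, some vector lies outside $K\cup K^\circ$. This gives orthogonal unit vectors $\xi\in K$ and $\eta\in K^\circ$. For $p$ in the cell and small $\varepsilon$, we have $h(p+\varepsilon\eta,p-\varepsilon\xi)=p$. This profile has ratio $4/(2\sqrt2)=\sqrt2$, a contradiction.

So every cell has cone $\{0\}$ or $E$, and by Lemma 5(1) there are no walls. After relabelling, $h(a,b)=a$ identically. Together with (9), this shows that $(a,b,c)\mapsto f(a,b,c,c)$ satisfies the hypothesis of Lemma 12. At the resulting profile the mechanism has cost $4$ and the point $c$ has cost $2\sqrt2$, again a contradiction. ∎

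## 6. Committee rules

A *committee* is an upward-closed family $\mathcal W$ of subsets of $[n]$ that contains $[n]$ but not $\emptyset$. Its members are *winning*, and all other sets are *losing*. It is *self-dual* if exactly one set of each complementary pair wins. It is *dictatorial* if it consists of all sets containing one fixed agent.

A *committee rule* is given, in the standard basis, by committees $\mathcal W_1,\dots,\mathcal W_d$:
$$f_j(x)=\max_{S\in\mathcal W_j}\min_{i\in S}x_{ij}.$$
It is self-dual if all its committees are. Committee rules are SP, because each report is projected onto a box.

For $a\in[0,1]^n$ with $a\ne(1,\dots,1)$, put
$$\tau(a)=\frac{\sum_i\sqrt{a_i}}{\sum_i\sqrt{1-a_i}}.$$
The upper bound below follows the computations in [GJ] and [J, Appendix D].

**Lemma 13.** Let $f$ be a committee rule. Consider convex combinations $a=\sum_{j\in J}w_j\mathbf 1_{S_j}$, where $J\subseteq[d]$ and $S_j$ is losing for $\mathcal W_j$.

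1. If $f$ is self-dual, then $\mathrm{AR}(f)^2\le1+\max_a\tau(a)^2$.
2. $\mathrm{AR}(f)^2\ge1+\tau(a)^2$, provided that all $a_i>0$ or that two coordinates outside $J$ are nondictatorial.

*Proof.* 1. Self-dual rules commute with translations, scalings and coordinate reflections. So we may assume that $f(x)=0$ and that the comparison point satisfies $z\ge0$, $|z|=1$.

Take $S_j=\{i:x_{ij}>0\}$, $w_j=z_j^2$, $t=\tau(a)$ and $r_i=|x_i|$. Then $x_i\cdot z\le r_i\sqrt{a_i}$, so $|x_i-z|^2\ge(r_i-\sqrt{a_i})^2+1-a_i$. By Cauchy–Schwarz,
$$\sqrt{1+t^2}\,|x_i-z|\ge r_i-\sqrt{a_i}+t\sqrt{1-a_i}.$$
Summing over $i$ proves the bound.

2. We may assume $t=\tau(a)>0$. Put $z_j=\sqrt{w_j}$ for $j\in J$ and $z_j=0$ otherwise. Give $x_i$ the length $r_i=\sqrt{a_i}+\sqrt{1-a_i}/t$. If $a_i>0$, point $x_i$ along the restriction of $z$ to $\{j:i\in S_j\}$.

Agents with $a_i=0$ use the two spare coordinates. Call $p$ *pivotal* if some set $S$ loses while $S\cup\{p\}$ wins. In that case the coordinate outputs $0$ whenever its inputs are nonnegative on $S$, zero at $p$, and nonpositive elsewhere. A nondictatorial committee has at least two pivotal agents, so we can choose different ones for the two spare coordinates. Every agent can then use one of these two axes with the appropriate sign.

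Now $f(x)=0$, and all inequalities in part 1 are equalities. ∎

Consider maximizing $\tau$ subject to $\sum_ia_i\le s$, where $0<s<n$. Since $\tau$ is strictly increasing, a maximizer has $\sum_ia_i=s$. Moreover:
$$\text{a maximizer that is not a 0–1 vector has no zero entry.}\tag{10}$$
Indeed, moving mass $\varepsilon$ from a fractional entry to a zero entry adds $\sqrt\varepsilon-O(\varepsilon)$ to the numerator and changes the denominator by $O(\varepsilon)$.

**Lemma 14.** For $n=2m-1\ge3$, the maximum of $\tau(a)$ subject to $\sum_ia_i\le m-1$ is $\tau_n$.

*Proof.* Let $t$ be the maximum, attained at $a$. The numerator of $\tau(a)$ is less than $n/\sqrt2$ and its denominator is at least $m$, so $t<\sqrt2$. The constant vector beats every 0–1 vector, so all $a_i>0$ by (10).

The vector $a$ also maximizes $\sum_ig(a_i)$, where $g(s)=\sqrt s-t\sqrt{1-s}$. This function is first strictly concave and then strictly convex. All fractional entries have the same value of $g'$, and at most one lies beyond the inflection point. So the fractional entries are $u$ copies of a number $\alpha$, and possibly one number $\gamma>\alpha$. If $\gamma$ is absent, then $\alpha=(u-m)/u$, which gives the formula for $\tau_n$.

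Suppose $\gamma$ is present. Then $u\alpha+\gamma=u-m+1$, so $u\ge m$. Vary $\gamma$ and $\alpha$, keeping this sum fixed. With $B(x,y)=x\sqrt y+y\sqrt x$, the derivative $g'(\gamma)-g'(\alpha)$ has the sign of $t-\varrho$, where
$$\varrho=\frac{B(1-\alpha,1-\gamma)}{B(\alpha,\gamma)}.$$
Thus $\varrho=t$ at $a$.

If $u=m$, then $1-\gamma=u\alpha$ and $1-\alpha\ge\gamma$. So $\varrho\ge\sqrt u\ge\sqrt2$, a contradiction.

If $u>m$, then $u\alpha>\gamma$. As $\gamma$ increases, both $\alpha\gamma$ and $\sqrt\alpha+\sqrt\gamma$ strictly increase. Both $(1-\alpha)(1-\gamma)$ and $\sqrt{1-\alpha}+\sqrt{1-\gamma}$ strictly decrease. So $\varrho$ strictly decreases, and $a$ is a strict local minimum along this variation. This is again a contradiction. ∎

By Lemmas 13 and 14, $R_{n,d}^2\le1+\tau_n^2$ for odd $n$. Equality holds for $d\ge n$, since by Carathéodory's theorem the maximizer is a convex combination of indicator vectors of $n$ sets of size $m-1$.

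**Proof of Theorem 2(b).** We have $R_{5,d}\le\sqrt{7/4}<3/2$, and $R_{n,d}\le\rho<2$ in general. So $R_{n,d}<(n-2)/2$ for $n\ge5$.

Let $f$ be SP with $\mathrm{AR}(f)\le R_{n,d}$. By (9) and (1), all two-agent menus are bounded. By Theorem 1(c), after a rotation each coordinate of $f$ has the form (7).

Translate all reports by $t(1,\dots,1)$, translate the outcome back, and let $t\to\infty$. Only the terms with $\alpha_S=+\infty$ survive. By unanimity, such terms exist and have $S\ne\emptyset$. The limit is a committee rule whose ratio is no larger.

We finish with the reflection argument of [GH, J]. Reflecting coordinate $j$ preserves the ratio and replaces $\mathcal W_j$ by $\mathcal W_j^*=\{S:[n]\setminus S\notin\mathcal W_j\}$. The family $\mathcal W_j\cap\mathcal W_j^*$ is intersecting. Extend it to a maximal intersecting family $\mathcal W_j'$, which is a self-dual committee. Taking duals gives $\mathcal W_j'\subseteq\mathcal W_j\cup\mathcal W_j^*$.

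So in each coordinate, the output of $\mathcal W_j'$ lies between those of $\mathcal W_j$ and $\mathcal W_j^*$. The new outcome therefore lies in the convex hull of the $2^d$ reflected outcomes. By convexity of the cost, its ratio is no larger. ∎

**Proof of Theorem 2(e).** Let $n=2m$, and let $t$ be the maximum of $\tau$ subject to $\sum_ia_i\le m$. The vector with $m-1$ ones and $m+1$ entries $1/(m+1)$ has $\tau>1$, whereas 0–1 vectors have $\tau\le1$. By (10), every maximizer has positive entries with sum $m$.

All $m$-sets are losing for the lower median. So Carathéodory's theorem and Lemma 13(2) give $R_{n,d}^2\ge1+t^2$ for $d\ge n$.

Now count the report of agent 1 twice, as in Jia's four-agent example. This weighted median is self-dual, and its vectors $a$ in Lemma 13 satisfy $a_1+\sum_ia_i\le m$. This compact set contains no maximizer. By Lemma 13(1), the ratio is less than $\sqrt{1+t^2}$. ∎

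## 7. Odd populations

Let $n=2m-1\ge5$, and let $f$ be an optimal self-dual committee rule. None of its coordinates is dictatorial, since that would give ratio at least $n-1$.

Put $c=n/m$ and $y=\sqrt{(u-m)/u}$. The expression defining $\tau_n$ equals
$$\bigl(c(1+y)-1\bigr)\sqrt{\frac{1-y}{1+y}}.\tag{11}$$
Its derivative in $y$ has the sign of $1-cy(1+y)$. So it is unimodal, with its peak at the solution $y_*$ of $y_*(1+y_*)=1/c$. The square of the peak value is $(1-y_*)^3/(y_*^2(1+y_*))$.

**Proof of Theorem 2(d).** The case $d=1$ is trivial and $d=2$ is due to Lin [L]. For $d\ge3$, the case $n=3$ is part (a).

Let $d\ge3$ and $5\le n\le21$. Expression (11) increases with $c$, and $c\le21/11$. At $c=21/11$ we have $y_*>0.379$, so
$$\tau_n^2<\frac{0.621^3}{0.379^2\cdot1.379}<1.21.$$
A self-dual committee other than simple majority has a losing set $S$ of size $m$. Then $\tau(\mathbf 1_S)=m/(m-1)\ge1.1>\tau_n$. By Lemma 13(2), a rule using such a committee is worse than the median. So $f$ is the median. ∎

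**Proof of Theorem 2(c).** By (d) we may assume $m\ge12$. Let $u$ attain $\tau_n$, and put $k=u-m$ and $\alpha=k/u$.

By unimodality, $k$ is the floor or the ceiling of $k_*=my_*^2/(1-y_*^2)$. Since $1/2<1/c\le12/23$, we have $0.1547m<k_*<0.168m$. This gives $k_*>2$ for $m\ge13$, and $k_*=2.006\ldots$ for $m=12$. Consequently
$$k\ge2,\qquad\tfrac1{11}\le\alpha\le\tfrac14,\qquad u\le\tfrac43m.$$

For a $u$-set $U\subseteq[n]$, let $\mathcal D_j$ be the downward-closed family of sets $S\subseteq U$ such that $S\cup([n]\setminus U)$ loses in coordinate $j$. Write $p(S)=\sum_{i\in S}p_i$. Call $j$ *good for $U$* if, for every $p\in(0,\infty)^U$, there is $S\in\mathcal D_j$ with
$$|S|\ge k\quad\text{and}\quad p(S)\sum_{i\in U}\frac1{p_i}\ge uk.$$

*Step 1: each coordinate is good for many sets $U$.* Fix $j$. Let $\ell$ be the fraction of $k$-subsets of $U$ that are not in $\mathcal D_j$. Let $\varepsilon$ be the fraction of $(k+1)$-subsets that are in $\mathcal D_j$.

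For uniformly random $U$, $\mathbb E\ell$ is the fraction of $(m-1)$-sets that win, and $\mathbb E\varepsilon$ is the fraction of $m$-sets that lose. By self-duality,
$$\mathbb E\ell=\mathbb E\varepsilon.\tag{12}$$

Suppose $j$ is not good for $U$. Then there is $p$ such that the numbers $q_i=1/p_i$ have mean one, and $p(S)<k$ for all $S\in\mathcal D_j$ with $|S|\ge k$.

Choose a uniform $(k+1)$-set $S'\subseteq U$ and a uniform $k$-subset $S\subset S'$. Put $X=\prod_{i\in S}q_i$. Maclaurin's inequality gives $\mathbb EX\le1$. By the AM–GM inequality, $X\ge1$ whenever $S\in\mathcal D_j$. If $S'\in\mathcal D_j$, two applications of AM–GM give
$$\mathbb E[X\mid S']\ge\Bigl(\prod_{i\in S'}q_i\Bigr)^{k/(k+1)}\ge(1+1/k)^k\ge\tfrac94.$$
Therefore $1\ge\frac94\varepsilon+(1-\ell-\varepsilon)$, that is, $\varepsilon\le\frac45\ell$.

Next we bound $\ell$ from below. The mean $\bar p$ of the $p_i$ is at least one. So $\ell\ge\Pr(Y\ge0)$, where $Y=p(S)-k\bar p$. Put $s=\sum_i(p_i-\bar p)^2$. If $s=0$, then $\ell=1$. Otherwise
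$$\mathbb EY=0,\qquad\mathbb EY^2\ge\alpha(1-\alpha)s,\qquad\mathbb EY^4\le(\alpha+3\alpha^2)s^2.$$
The last bound holds for sampling with replacement. It transfers by Hoeffding's theorem that sampling without replacement does not increase the mean of a convex function of the sum [Ho, Theorem 4]. The Cauchy–Schwarz and Hölder inequalities give
$$\ell\ge\frac{(\mathbb E|Y|)^2}{4\,\mathbb EY^2}\ge\frac{(\mathbb EY^2)^2}{4\,\mathbb EY^4}\ge\frac{\alpha(1-\alpha)^2}{4(1+3\alpha)}\ge\frac1{68}.$$
The function of $\alpha$ is log-concave, so the last inequality need only be checked at $1/11$ and $1/4$.

Thus $\ell-\varepsilon\ge1/340$ whenever $j$ is not good, while $\varepsilon-\ell\le1$ always. By (12), $j$ is good with probability at least $1/341$.

Since $d\ge300n\ge341(u+1)$, some $U$ has a set $J$ of $u+1$ good coordinates.

*Step 2: combining the good coordinates.* We adapt Bárány's proof of the colourful Carathéodory theorem [B]. For $\eta>0$, maximize
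$$F=\sum_{i\in U}\sqrt{a_i+\eta}$$
over all convex combinations $a=\sum_{j\in J}w_j\mathbf 1_{S_j}$ with $S_j\in\mathcal D_j$ and $|S_j|\ge k$.

A maximizer is not interior to the convex hull of its $u+1$ points in $\mathbb R^U$. So it has a representation with some $w_j=0$. We may then replace $S_j$ by any admissible $S\in\mathcal D_j$ and move towards $\mathbf 1_S$. With $p_i=(a_i+\eta)^{-1/2}$, optimality gives $p(S)\le p\cdot a\le F$. Also $\sum_i1/p_i=F$. Since $j$ is good, $F^2\ge uk$.

Letting $\eta\to0$, compactness gives such a vector $a$ with $\sum_{i\in U}\sqrt{a_i}\ge\sqrt{uk}$. Since $\sum_{i\in U}a_i\ge k$, concavity gives $\sum_{i\in U}\sqrt{1-a_i}\le\sqrt{um}$.

Add $[n]\setminus U$ to every $S_j$. The resulting vector satisfies
$$\tau(a)\ge\frac{n-u+\sqrt{uk}}{\sqrt{um}}=\tau_n.$$
By Lemma 13(2), $a_{n,d}^2\ge1+\tau_n^2\ge R_{n,d}^2$. ∎

## 8. A rate that is uniform in the dimension

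**Proof of Theorem 2(f).** Clearly $a_{n,d}\le R_{n,d}\le C_d$. For the other inequality we use a sequential coupling in the style of Marton [Ma].

Let $f$ be an optimal self-dual committee rule. Take any nonconstant profile, with any number of agents, whose coordinatewise median is $0$. Let $z$ be an optimal location for it, and let $X$ be a uniformly random report. Since $0$ is a median, we can attach random signs $\sigma_j$, each uniform on $\{\pm1\}$, with $\sigma_jX_j\ge0$.

Take $n$ independent copies $(X_i,\sigma_i)$, and independent uniform variables $V_i\in[0,1]$. For each coordinate $j$ and sign $s$, build a set $S_j^s$ one agent at a time, as follows.

Let $(1-\Delta_{ij}^s)/2$ be the probability that a uniformly random losing set of $\mathcal W_j$ contains $i$, given that it agrees with $S_j^s$ on $\{1,\dots,i-1\}$. Losing sets are downward closed, so $\Delta_{ij}^s\in[0,1]$. Put $i$ in $S_j^s$ exactly when $\sigma_{ij}=s$ and $V_i>\Delta_{ij}^s$.

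Then $S_j^s$ is uniform on the $2^{n-1}$ losing sets. Its relative entropy with respect to a uniform subset of $[n]$ is $\log2$. The chain rule and Pinsker's inequality give
$$\sum_i\mathbb E(\Delta_{ij}^s)^2\le2\log2.$$

Define $x_{ij}=X_{ij}$ if $i\in S_j^{\sigma_{ij}}$, and $x_{ij}=0$ otherwise. In each coordinate, the agents with positive entries form a losing set, and so do those with negative entries. Hence $f(x)=0$. Also,
$$|X_i-x_i|^2\le\min\Bigl(|X_i|^2,\;V_i^{-2}\sum_{j,s}X_{ij}^2(\Delta_{ij}^s)^2\Bigr).$$
The numbers $\Delta_{ij}^s$ are independent of $(X_i,V_i)$, and $4\log2<3$. Condition on the value of $(X_i,V_i)$, average over $i$, and apply Jensen's inequality:
$$\frac1n\sum_i\mathbb E|X_i-x_i|\le\omega\,\mathbb E|X|,\qquad\omega=\int_0^1\min\Bigl(1,\frac{\sqrt{3/n}}v\Bigr)dv=\sqrt{3/n}\,\bigl(1+\tfrac12\log(n/3)\bigr).$$

Taking expectations in $\sum_i|x_i|\le a_{n,d}\sum_i|x_i-z|$ gives
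$$(1-\omega)\,\mathbb E|X|\le a_{n,d}\bigl(\mathbb E|X-z|+\omega\,\mathbb E|X|\bigr).$$
Let $r=\mathbb E|X|/\mathbb E|X-z|$ be the median's ratio on the original profile. Since $r$ and $a_{n,d}$ are at most $\rho$, we obtain $a_{n,d}\ge r-\rho(1+\rho)\omega\ge r-4\omega$. The supremum of $r$ over all profiles is $C_d$. ∎
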